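\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Web}{\mathbf{W}}
\newcommand{\Cur}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Per}{\operatorname{Per}}

\title{Ricci curvature and the subelliptic heat kernel on contact manifolds with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the basic consequences of a lower Ricci bound to contact manifolds that are not Sasakian. A lower bound on the horizontal Ricci curvature and a bound on the torsion, with no control of its derivatives, imply local volume doubling, the Poincar\'e inequality and two-sided Gaussian heat kernel estimates, with dimensional constants. On a complete CR manifold of dimension at least five, Greenleaf's curvature condition alone implies compactness and an explicit diameter bound. The coefficient of the torsion in this Bonnet--Myers theorem is optimal.
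\end{abstract}

\maketitle

\section{Introduction}

The goal of this work is to obtain, on contact manifolds with torsion, the theorems that follow in Riemannian geometry from a lower Ricci bound. On Sasakian manifolds, where the torsion vanishes, the Bonnet--Myers theorem was proved by Baudoin and Garofalo \cite{BG}, and volume doubling and the Poincar\'e inequality by Baudoin, Bonnefont and Garofalo \cite{BBG}. Baudoin and Cecil \cite{BC} observed that these methods break down in the presence of torsion. They found a substitute curvature-dimension inequality on the three dimensional solvable Lie groups, and Baudoin and Wang \cite{BW} established it on general contact manifolds.

Let $M$ be a connected manifold of dimension $2n+1$ with a contact form $\theta$, horizontal bundle $H=\ker\theta$ and Reeb field $R$. Let $J$ be an almost complex structure on $H$ such that $\langle X,Y\rangle=d\theta(X,JY)$ is an inner product. We assume throughout that the sub-Riemannian distance $d$ is complete. We write $L$ for the sub-Laplacian, $P_t=e^{tL}$ for the heat semigroup, $p_t$ for its kernel, $\mu$ for the contact volume and $V(x,r)=\mu(B(x,r))$. Finally, $\Ric$ and $\tau$ denote the horizontal Ricci curvature and the torsion of the Tanno connection, which is the Tanaka--Webster connection when $M$ is CR.

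Our first result assumes only that, for some $K\ge 0$,
\begin{equation}\label{e.hyp}
\Ric\ge -K,\qquad \|\tau\|_\infty\le K.
\end{equation}
We show in Section \ref{s.5} that for $Kr^2\le c_n$,
\[
V(x,2r)\le C_nV(x,r),\qquad \int_{B(x,r)}|f-f_{B(x,r)}|^2\,d\mu\le C_nr^2\int_{B(x,r)}|\nabla f|^2\,d\mu,
\]
where $c_n,C_n>0$ depend only on $n$. The parabolic Harnack inequality, Gaussian bounds, a Gromov precompactness theorem and a Margulis lemma follow. The groups of \cite{BC} show that the bound on $\tau$ cannot be dropped. Under a change $\theta\mapsto e^{2u}\theta$, both $\Ric$ and $\tau$ involve two horizontal derivatives of $u$, so (\ref{e.hyp}) is a condition of the natural order. The pointwise approach of \cite{BW} also needs a bound on $\dv\tau$, which involves three, and it gives exponential volume estimates rather than doubling.

Our second result needs no uniform bound on the torsion. Suppose that $M$ is CR, with Webster Ricci tensor $W_{j\bar k}$, torsion $A_{jk}$ and Levi form $h_{j\bar k}$. Greenleaf's condition is that, for all $(1,0)$ vectors $v$,
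\begin{equation}\label{e.green}
W_{j\bar k}v^j\overline{v^k}-(n+1)\,|A_{jk}v^jv^k|\ge\rho\,h_{j\bar k}v^j\overline{v^k}.
\end{equation}
On closed manifolds it is the hypothesis of the CR Lichnerowicz estimate $\lambda_1\ge\frac{n}{n+1}\rho$; see \cite{Gr,LL,Ch,LW}. We prove in Section \ref{s.4} that if $n\ge2$ and $\rho>0$, then $M$ is compact, its fundamental group is finite, and
\[
\operatorname{diam}M\le 4\pi\sqrt{\frac{n(n+1)}{(2n-1)\rho}}.
\]
This is sharp in the following sense: if $n+1$ in (\ref{e.green}) is replaced by any smaller number, then there are complete noncompact examples with $\rho>0$, in every dimension. For $n=1$, compactness and the diameter bound hold when the Paneitz operator is nonnegative, as for the Lichnerowicz estimate. We do not know whether that hypothesis can be removed. In every dimension, and without assuming that $M$ is CR, we also obtain compactness when $\inf\Ric>31\|\tau\|_\infty$.

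To our knowledge, the earlier compactness theorems that allow torsion are of two kinds. Some require control of its derivatives \cite{Ru,BW}. In dimension at least five, Agrachev, Barilari and Rizzi \cite{ABR} assume instead the positivity of a different trace of the curvature, which omits the plane spanned by $X$ and $JX$.

We replace the pointwise curvature-dimension inequality by an integrated one, in which derivatives of $\tau$ never appear. Integrated Hessian estimates of this type go back to \cite{Gr}, see also \cite{CM}, and related entropy formulas on closed CR manifolds are in \cite{CW}. The main observation is that the constant is small enough to force a Riccati inequality for the Fisher information along the heat flow, on any complete manifold. The diameter bound then follows by the entropy method of Bakry and Ledoux \cite{BL}. The Fisher information bound also lets us treat the torsion as a forcing term in divergence form. This yields the heat semigroup gradient bound
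\[
t|\nabla P_tf|^2+\tfrac12t^2(RP_tf)^2\le14\,(P_tf^4)^{1/2},\qquad Kt\le c_n,
\]
from which we deduce doubling and the Poincar\'e inequality.

\section{Sub-Riemannian Structures on Contact Manifolds}\label{s.2}

In Section \ref{s.2.1} we fix notation and recall the Bochner formulas. In Section \ref{s.2.2} we introduce the integrated inequality and verify it under each of our hypotheses.

\subsection{Bochner formulas}\label{s.2.1}

Extend the metric to $TM$ by declaring $R$ a unit vector orthogonal to $H$. We normalize $\mu$ to be the Riemannian volume, which is a multiple of $\theta\wedge d\theta^n$. Unlabelled integrals are over $M$ with respect to $\mu$, and $\|\cdot\|$ is the $L^2$ norm. The symbol $\nabla f$ denotes the \emph{horizontal} gradient, and $Lf=\dv\nabla f$.

The Tanno connection \cite{Ta} is the metric connection with $\nabla R=0$ and torsion
\[
T(X,Y)=\langle JX,Y\rangle R,\qquad T(R,X)=\tau X\qquad (X,Y\in H),
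\]
where $2\langle\tau X,Y\rangle=(\mathcal L_Rg)(X,Y)$ and $g$ is the metric. The endomorphism $\tau$ of $H$ is symmetric and anticommutes with $J$, and $\|\tau\|_\infty$ is the supremum of its operator norm. The manifold is CR exactly when $\nabla J=0$. With $\Cur$ the curvature and $e_1,\dots,e_{2n}$ an orthonormal frame of $H$, we set
\[
\Ric(X)=\sum_i\langle\Cur(e_i,X)X,e_i\rangle,\qquad \sigma(X)=\langle\tau JX,X\rangle .
\]
We write $\Ric\ge\rho$ when $\Ric(X)\ge\rho|X|^2$ for all $X\in H$. Let $Sf$ be the symmetric part of the Hessian $\nabla^2f$ restricted to $H$, and let $S_0f$ be the trace-free part of $Sf$. The antisymmetric part is given by
\begin{equation}\label{e.anti}
\nabla^2f(X,Y)-\nabla^2f(Y,X)=-\langle JX,Y\rangle Rf.
\end{equation}

We use the following standard consequences of completeness.
\begin{itemize}
\item For $0<r<r'$ there is $\phi\in C_c^\infty(B(x,r'))$ with $0\le\phi\le1$, $\phi=1$ on $B(x,r)$ and $|\nabla\phi|\le2/(r'-r)$. In particular $\int\dv\xi=0$ for every smooth horizontal field $\xi$ with $\xi,\dv\xi\in L^1$.
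\item $L$ is essentially self-adjoint on $C_c^\infty$, and $p_t$ is smooth, positive and symmetric \cite{Str}.
\item The Davies--Gaffney bound $\int_UP_t1_{U'}\le\sqrt{\mu(U)\mu(U')}\,e^{-d(U,U')^2/4t}$ holds, and $\cos(s\sqrt{-L})$ has finite propagation speed \cite{Si}.
\end{itemize}
It follows that $C_c^\infty$ is a core for every power of $L$. Indeed, let $\psi$ be an even Schwartz function with $\psi(0)=1$ and compactly supported Fourier transform. Then $\psi(\epsilon\sqrt{-L})$ preserves $C_c^\infty$, maps $L^2$ continuously into $\Dom(L^j)$, and tends strongly to the identity of $\Dom(L^j)$ as $\epsilon\to0$.

The next formulas are known, see \cite{Gr,BW}. We include the proof to fix the signs.

\begin{proposition}\label{p.bochner}
Let $\Gamma_2(f)=\frac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle$. For every smooth $f$,
\begin{align}
\dv(J\nabla f)&=nRf,\label{e.divJ}\\
LRf-RLf&=2\dv(\tau\nabla f),\label{e.comm}\\
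\Gamma_2(f)&=|Sf|^2+\frac n2(Rf)^2+(\Ric-\sigma)(\nabla f)+2\langle J\nabla f,\nabla Rf\rangle.\label{e.bochner}
\end{align}
\end{proposition}

\begin{proof}
Let $h\in C_c^\infty$. Stokes' theorem applied to $h\,df\wedge\theta\wedge d\theta^{n-1}$ gives $\int\langle J\nabla f,\nabla h\rangle=-n\int hRf$, which is (\ref{e.divJ}). Computing $\dv(J\nabla f)$ from (\ref{e.anti}) and comparing, we find $\sum_i(\nabla_{e_i}J)e_i=0$.

Since $R$ preserves $\mu$, Eq. (\ref{e.comm}) follows by integrating
\[
R\langle\nabla f,\nabla h\rangle=\langle\nabla Rf,\nabla h\rangle+\langle\nabla f,\nabla Rh\rangle-2\langle\tau\nabla f,\nabla h\rangle .
\]

For horizontal $X,Y,Z$, the Ricci identity reads
\begin{equation}\label{e.ricci}
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)=-\langle\Cur(X,Y)Z,\nabla f\rangle-\langle JX,Y\rangle\nabla^2f(R,Z),
\end{equation}
and $\nabla^2f(R,Z)=\langle\nabla Rf-\tau\nabla f,Z\rangle$. Differentiating (\ref{e.anti}) and then using (\ref{e.ricci}), we get
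\begin{align*}
\sum_i\nabla^3f(e_i,e_i,\nabla f)&=\sum_i\nabla^3f(e_i,\nabla f,e_i)+\langle J\nabla f,\nabla Rf\rangle\\
&=\langle\nabla f,\nabla Lf\rangle+(\Ric-\sigma)(\nabla f)+2\langle J\nabla f,\nabla Rf\rangle.
\end{align*}
The left side equals $\frac12L|\nabla f|^2-\sum_{i,j}\nabla^2f(e_i,e_j)^2$. By (\ref{e.anti}), the last sum is $|Sf|^2+\frac n2(Rf)^2$.
\end{proof}

Integrating (\ref{e.bochner}) and using (\ref{e.divJ}) gives, for $f\in C_c^\infty$,
\begin{equation}\label{e.int}
\|Sf\|^2+\int(\Ric-\sigma)(\nabla f)=\|Lf\|^2+\frac{3n}2\|Rf\|^2.
\end{equation}

\subsection{An integrated curvature-dimension inequality}\label{s.2.2}

Throughout the paper we set
\[
\gamma=\frac{2n-1}{2n+2}.
\]

\begin{definition}
Let $\rho\in\mathbb R$ and $0<\eta<1$. We say that $M$ satisfies $ICD(\rho,\eta)$ if for every $f\in C_c^\infty$,
\begin{equation}\label{e.icd}
\gamma\|S_0f\|^2+\gamma\rho\|\nabla f\|^2\le(1-\eta)\|Lf\|^2.
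\end{equation}
\end{definition}

By essential self-adjointness, (\ref{e.icd}) extends to all smooth $f$ with $f,Lf\in L^2$.

We begin with CR manifolds. Put $\Web(X)=\frac12\sum_i\langle\Cur(e_i,Je_i)JX,X\rangle$. If $X=v+\bar v$ with $v$ of type $(1,0)$, then
\[
|X|^2=2h_{j\bar k}v^j\overline{v^k},\qquad\Web(X)=2W_{j\bar k}v^j\overline{v^k},\qquad\langle\tau X,X\rangle=2\operatorname{Re}A_{jk}v^jv^k.
\]
By varying the phase of $v$, we see that (\ref{e.green}) means $\Web+(n+1)\sigma\ge\rho$. The quadratic form of the Paneitz operator is, up to a positive factor,
\[
\mathcal P(f)=\|Lf\|^2-n^2\|Rf\|^2-2n\int\sigma(\nabla f).
\]

\begin{proposition}\label{p.cr}
Suppose that $M$ is CR and satisfies (\ref{e.green}). If $n=1$, suppose also that $\mathcal P\ge0$ on $C_c^\infty$. Then $M$ satisfies $ICD(\rho,\frac1{2n})$.
\end{proposition}

\begin{proof}
The horizontal part of the first Bianchi identity is
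\[
\sum_{cyc}\Cur(X,Y)Z=\sum_{cyc}\langle JX,Y\rangle\tau Z.
\]
Apply it to $(e_i,Je_i,JX)$, pair with $X$ and sum over $i$. Since $\Cur(\cdot,\cdot)$ commutes with $J$, the result is $2\Web(X)-2\Ric(JX)=2(n-1)\sigma(X)$. Replacing $X$ by $JX$ gives
\begin{equation}\label{e.ricW}
\Ric=\Web+(n-1)\sigma .
\end{equation}
Thus (\ref{e.green}) says that $\Ric+2\sigma\ge\rho$.

Next we recall why $\mathcal P\ge0$ for $n\ge2$, a theorem of Graham and Lee \cite{GL}. Write $Sf=S_++S_-$, where $S_+$ commutes and $S_-$ anticommutes with $J$. Integration by parts, followed by (\ref{e.ricci}) and (\ref{e.divJ}), gives
\begin{align*}
\|S_+\|^2-\|S_-\|^2+\frac n2\|Rf\|^2&=\int\sum_{i,j}\nabla^2f(e_i,e_j)\nabla^2f(Je_i,Je_j)\\
&=-\int\sum_i\nabla^3f(e_i,Je_i,J\nabla f)\\
&=\int(\Web-n\sigma)(\nabla f)-n^2\|Rf\|^2.
\end{align*}
Adding (\ref{e.int}) and using (\ref{e.ricW}), we obtain $2\|S_+\|^2-\frac1n\|Lf\|^2=\frac{n-1}n\mathcal P(f)$. The left side is nonnegative because $S_+$ has trace $Lf$.

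Finally, since $|Sf|^2=|S_0f|^2+\frac1{2n}(Lf)^2$, Eq. (\ref{e.int}) can be rewritten as
\[
\|S_0f\|^2+\frac3{2n}\mathcal P(f)+\int(\Ric+2\sigma)(\nabla f)=\frac{n+1}n\|Lf\|^2.
\]
The result follows from $\gamma\frac{n+1}n=1-\frac1{2n}$.
\end{proof}

On a general contact manifold, the following estimate takes the place of Paneitz positivity.

\begin{lemma}\label{l.reeb}
If $k=\|\tau\|_\infty<\infty$, then for every $f\in C_c^\infty$,
\[
n\|Rf\|\le\|Lf\|+2\sqrt{nk}\,\|\nabla f\|.
\]
\end{lemma}

\begin{proof}
Let $Q(f,h)=\int\langle J\nabla f,\nabla h\rangle$. For $f,h\in C_c^\infty$ we have $Q(f,h)=-n\int hRf$, so (\ref{e.comm}) gives
\[
Q(f,Lh)-Q(Lf,h)=2n\int\langle\tau\nabla f,\nabla h\rangle .
\]
Since $C_c^\infty$ is a core for $L^2$, this identity extends to $\Dom(L^2)$. With $f_s=P_sf$ and $h_s=P_sh$, it follows that
\[
Q(f,h)=Q(f_T,h_T)-\int_0^T\Big(2Q(Lf_s,h_s)+2n\int\langle\tau\nabla f_s,\nabla h_s\rangle\Big)ds.
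\]
For any $w\in L^2$ we have $\int_0^\infty\|\nabla P_sw\|^2ds\le\frac12\|w\|^2$. Moreover $\|\nabla f_s\|\le\|\nabla f\|$ and $\|\nabla h_T\|\le\|h\|/\sqrt{2T}$. By the Cauchy--Schwarz inequality,
\[
|Q(f,h)|\le\Big(\|Lf\|+\Big(\frac1{\sqrt{2T}}+nk\sqrt{2T}\Big)\|\nabla f\|\Big)\|h\|.
\]
Take $h=Rf$ and $T=1/(2nk)$, or let $T\to\infty$ if $k=0$.
\end{proof}

\begin{proposition}\label{p.contact}
If $\Ric\ge\rho_0$ and $k=\|\tau\|_\infty<\infty$, then $M$ satisfies $ICD(\rho_0-31k,\frac1{8n})$.
\end{proposition}

\begin{proof}
Lemma \ref{l.reeb} gives $n^2\|Rf\|^2\le\frac54\|Lf\|^2+20nk\|\nabla f\|^2$. Inserting this in (\ref{e.int}),
\[
\|S_0f\|^2+(\rho_0-31k)\|\nabla f\|^2\le\Big(\frac{n+1}n+\frac3{8n}\Big)\|Lf\|^2.
\]
After multiplication by $\gamma<1$, the constant on the right is at most $1-\frac1{2n}+\frac3{8n}$.
\end{proof}

\section{Examples}\label{s.3}

In this section we give the examples which show that our hypotheses are needed.

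\subsection{Three dimensional solvable groups}

The groups of \cite{BC} have an orthonormal horizontal frame $X,Y$ with
\[
[X,Y]=\beta Y+R,\qquad[X,R]=\alpha Y,\qquad[Y,R]=0.
\]
It is computed there that $\Ric=-(\beta^2+\frac\alpha2)$ and $\|\tau\|_\infty=\frac{|\alpha|}2$. The constant $-\beta^2-\alpha^+$ in the curvature-dimension inequality of \cite{BC} is therefore the best lower bound for $\Ric-\sigma$. When $\alpha=-2\beta^2\ne0$, the Ricci curvature vanishes, while the group is not unimodular and so has exponential volume growth. Hence a Ricci bound alone does not control the doubling constant. When $\beta=0$ and $\alpha<0$, the Ricci curvature is positive and the group is not compact.

\subsection{The Hopf cylinder}

\begin{proposition}\label{p.sharp}
Let $n\ge1$ and $0\le c<n+1$. There is a complete noncompact CR manifold of dimension $2n+1$, with $\mathcal P\ge0$ on $C_c^\infty$, such that for some $\rho>0$ and all $v$,
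\[
W_{j\bar k}v^j\overline{v^k}-c\,|A_{jk}v^jv^k|\ge\rho\,h_{j\bar k}v^j\overline{v^k}.
\]
\end{proposition}

\begin{proof}
On the Heisenberg group $\mathbb C^n\times\mathbb R$, take $Z_j=\partial_{z_j}+i\bar z_j\partial_t$ and the flat contact form $\theta_0$ with Levi form $\delta_{jk}$. By \cite[Lemma 2.4]{Lee}, the form $e^{2u}\theta_0$ has, in the frame $Z_j$,
\begin{align*}
A_{jk}&=2iu_{jk}-4iu_ju_k,\\
W_{j\bar k}&=-(n+2)(u_{j\bar k}+u_{\bar kj})-\sum_l\big(u_{l\bar l}+u_{\bar ll}+4(n+1)|u_l|^2\big)\delta_{jk}.
\end{align*}
Let $w=t+i|z|^2$, so that $Z_jw=2i\bar z_j$ and $Z_j\bar w=0$. On the complement $M$ of the origin, set
\[
u=-\frac12\log|w|-\epsilon\frac{|z|^2}{|w|}.
\]
The form $e^{2u}\theta_0$ is invariant under dilations. Hence $M$ covers a closed manifold and is complete, and it suffices to prove strict positivity on the compact set $|w|=1$.

For $\epsilon=0$ we find $u_j=-i\bar z_j/(2w)$, $u_{jk}=-\bar z_j\bar z_k/w^2$ and $u_{j\bar k}=-i\delta_{jk}/(2w)$. Therefore
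\[
W_{j\bar k}=(n+1)\frac{|z|^2}{|w|^2}\delta_{jk},\qquad A_{jk}=-i\frac{\bar z_j\bar z_k}{w^2}.
\]
At the points where $z=0$ and $|w|=1$, the derivatives of $W_{j\bar k}$ and $A_{jk}$ with respect to $\epsilon$ are $4(n+1)\delta_{jk}$ and $0$. So for $|w|=1$ and $\sum|v^j|^2=1$,
\[
W_{j\bar k}v^j\overline{v^k}-c|A_{jk}v^jv^k|\ge(n+1-c)|z|^2+4(n+1)\epsilon-C\epsilon|z|-C\epsilon^2.
\]
The right side is at least $4(n+1)\epsilon-C'\epsilon^2$, which is positive for small $\epsilon>0$.

For $n\ge2$, the form $\mathcal P$ is always nonnegative. For $n=1$ it does not depend on the contact form \cite{Hi}, and it is nonnegative on the Heisenberg group by Lemma \ref{l.reeb}.
\end{proof}

\section{The Subelliptic Heat Kernel and Heat Semigroup}\label{s.4}

In this section we assume only $ICD(\rho,\eta)$. We first bound the Fisher information of the heat kernel, and then prove the Bonnet--Myers theorem.

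\subsection{Fisher information}

The following lemma provides the integrability that we need on noncompact manifolds.

\begin{lemma}\label{l.gn}
If $u\in\Dom(L)$ is smooth and bounded, then
\[
\big\||\nabla u|^2\big\|\le\|u\|_\infty(\|Lu\|+2\|Su\|)<\infty.
\]
\end{lemma}

\begin{proof}
We have $Su\in L^2$ by (\ref{e.icd}). For a cutoff function $\phi$,
\begin{align*}
\int\phi^4|\nabla u|^4&=-\int u\dv(\phi^4|\nabla u|^2\nabla u)\\
&\le\|u\|_\infty\big\|\phi^2|\nabla u|^2\big\|\big(\|Lu\|+2\|Su\|+4\|\nabla\phi\|_\infty\|\nabla u\|\big).
\end{align*}
Divide by $\|\phi^2|\nabla u|^2\|$, and let $\phi\to1$ with $\|\nabla\phi\|_\infty\to0$.
\end{proof}

\begin{proposition}\label{p.riccati}
Let $u_0\in C_c^\infty$ be a probability density, let $u=P_tu_0$ and let $\epsilon>0$. Then $E(t)=\|\nabla\sqrt{u+\epsilon}\|^2$ satisfies
\begin{equation}\label{e.riccati}
E'\le-2\eta E^2-2\gamma\rho E.
\end{equation}
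\end{proposition}

\begin{proof}
Set $f=\sqrt{u+\epsilon}$, $f_0=f-\sqrt\epsilon$ and $q=|\nabla f|^2/f$. Since $f_0^2\le u$, we have $\|f_0\|\le1$. By Lemma \ref{l.gn}, both $q$ and $Lf=Lu/(2f)-q$ belong to $L^2$. So $f_0\in\Dom(L)$, and (\ref{e.icd}) applies to $f_0$.

The map $t\mapsto u$ is smooth with values in $\Dom(L)\cap L^\infty$, and $\partial_tf=Lf+q$. Hence
\[
E'=-2\int Lf\,(Lf+q).
\]
A trace-free symmetric form on $\mathbb R^{2n}$ satisfies $|S_0(X,X)|^2\le\frac{2n-1}{2n}|S_0|^2|X|^4$. Therefore
\begin{align*}
\dv(q\nabla f)&=\frac{2S_0f(\nabla f,\nabla f)}f-q^2+\frac{n+1}nqLf\\
&\le\frac{2n-1}{2n}|S_0f|^2+\frac{n+1}nqLf.
\end{align*}
The field $q\nabla f$ and its divergence are integrable, so $\int qLf\ge-\gamma\|S_0f\|^2$. Together with (\ref{e.icd}), this gives
\[
E'\le-2\|Lf\|^2+2\gamma\|S_0f\|^2\le-2\eta\|Lf\|^2-2\gamma\rho E.
\]
To conclude, note that $E=-\int f_0Lf\le\|Lf\|$.
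\end{proof}

\begin{corollary}\label{c.fisher}
Let $\rho^-=\max\{-\rho,0\}$. For all $x\in M$ and $t>0$,
\begin{equation}\label{e.fisher}
I_x(t):=\int\frac{|\nabla_yp_t(x,y)|^2}{p_t(x,y)}\,d\mu(y)\le\frac2{\eta t}+\frac{4\rho^-}\eta .
\end{equation}
Moreover $P_t1=1$, and for every $\phi\in C_c^\infty$,
\begin{equation}\label{e.exit}
|P_t\phi(x)-\phi(x)|\le\|\nabla\phi\|_\infty\int_0^t\sqrt{I_x(s)}\,ds.
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{e.riccati}), the function $y=E-\rho^-/\eta$ satisfies $y'\le-2\eta y^2$ wherever it is positive. Thus $y(t)\le1/(2\eta t)$. Let $\epsilon\to0$, and then let $u_0$ tend to the Dirac mass at $x$. Fatou's lemma gives (\ref{e.fisher}).

Eq. (\ref{e.exit}) follows from $\partial_sP_s\phi(x)=-\int\langle\nabla p_s(x,\cdot),\nabla\phi\rangle$ and the Cauchy--Schwarz inequality. Applying it to cutoff functions gives $P_t1=1$.
\end{proof}

\subsection{The Bonnet--Myers theorem}

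\begin{proposition}\label{p.myers}
Suppose that $ICD(\rho,\eta)$ holds with $\rho>0$. Then $M$ is compact and $\operatorname{diam}M\le2\pi/\sqrt{\eta\gamma\rho}$. Moreover, if $\bar\mu=\mu/\mu(M)$ and $\int f^2d\bar\mu=1$, then
\begin{equation}\label{e.entropy}
\int f^2\log f^2\,d\bar\mu\le\frac2\eta\log\Big(1+\frac\eta{\gamma\rho}\int|\nabla f|^2d\bar\mu\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $a=2/\eta$ and $b=\eta/(\gamma\rho)$. Let $\varphi\in C_c^\infty$ with $\|\varphi\|=1$, and apply Proposition \ref{p.riccati} to $u_0=\varphi^2$. Eq. (\ref{e.riccati}) says that $\frac d{dt}\log(1+bE)\le-2\eta E$. Since $E(0)\le\|\nabla\varphi\|^2$, we get
\[
4\int_0^\infty E\,dt\le a\log(1+b\|\nabla\varphi\|^2).
\]
Let $\Phi(u)=(u+\epsilon)\log(u+\epsilon)-\epsilon\log\epsilon$. The function $\Phi(u)-\Phi'(0)u$ vanishes to second order at $0$ and has bounded second derivative, and $\int u=1$ for all $t$. Hence $\frac d{dt}\int\Phi(u)=-4E$. Since $\Phi(u)\ge u\log u$, it follows that for all $t$,
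\begin{equation}\label{e.ent2}
\int\varphi^2\log\varphi^2\le\int\Phi(P_tu_0)+a\log(1+b\|\nabla\varphi\|^2).
\end{equation}

Suppose that $\mu(M)=\infty$. Then $\|P_tu_0\|\to0$ by the spectral theorem. By convexity, $\Phi(u)\le u\Phi'(u)\le u(1+\log\epsilon)+u^2/\epsilon$, so that
\[
\limsup_{t\to\infty}\int\Phi(P_tu_0)\le1+\log\epsilon.
\]
This contradicts (\ref{e.ent2}) for small $\epsilon$. Hence $\mu(M)<\infty$, and $P_tu_0$ converges in $L^2$ to $1/\mu(M)$ while remaining bounded. Letting $t\to\infty$ and then $\epsilon\to0$ in (\ref{e.ent2}) proves (\ref{e.entropy}) on $C_c^\infty$. By density and Fatou's lemma it extends to the form domain, which contains the bounded Lipschitz functions.

We finish as in \cite{BL}. Let $h$ be bounded and $1$-Lipschitz, and let $\Lambda(s)=s^{-1}\log\int e^{sh}d\bar\mu$. Applying (\ref{e.entropy}) with $f^2$ proportional to $e^{sh}$ gives $\Lambda'(s)\le as^{-2}\log(1+bs^2/4)$. Therefore
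\[
\sup h-\int h\,d\bar\mu\le a\int_0^\infty\frac{\log(1+bs^2/4)}{s^2}\,ds=\frac{\pi a\sqrt b}2.
\]
The same holds for $-h$. Taking $h=\min\{d(x,\cdot),r\}$ and letting $r\to\infty$, we obtain $\operatorname{diam}M\le\pi a\sqrt b$. Compactness follows from completeness.
\end{proof}

\begin{theorem}\label{t.myers}
Let $M$ be complete, of dimension $2n+1$, and set $D_n=4\pi\sqrt{n(n+1)/(2n-1)}$.
\begin{enumerate}
\item If $M$ is CR, $n\ge2$, and (\ref{e.green}) holds with $\rho>0$, then $M$ is compact, $\pi_1(M)$ is finite and $\operatorname{diam}M\le D_n/\sqrt\rho$.
\item If $n=1$, $\mathcal P\ge0$ on $C_c^\infty$, and (\ref{e.green}) holds with $\rho>0$, then $M$ is compact and $\operatorname{diam}M\le D_1/\sqrt\rho$.
\item In both statements, compactness fails if the coefficient $n+1$ in (\ref{e.green}) is replaced by any $c\in[0,n+1)$.
\item If $M$ is any contact manifold with $\Ric\ge\rho_0>31\|\tau\|_\infty$, then $M$ is compact, $\pi_1(M)$ is finite and $\operatorname{diam}M\le2D_n/\sqrt{\rho_0-31\|\tau\|_\infty}$.
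\end{enumerate}
\end{theorem}

\begin{proof}
Combine Proposition \ref{p.myers} with Proposition \ref{p.cr} for (1) and (2), and with Proposition \ref{p.contact} for (4). The hypotheses of (1) and (4) pass to the universal cover, which is therefore compact. Statement (3) is Proposition \ref{p.sharp}.
\end{proof}

By Takeuchi's theorem \cite{Tk}, the assumption $\mathcal P\ge0$ holds on every closed embeddable CR three-manifold.

\section{Heat semigroup gradient bounds}\label{s.5}

From now on $M$ is a contact manifold satisfying (\ref{e.hyp}). By Proposition \ref{p.contact}, $ICD(-32K,\frac1{8n})$ holds. So Corollary \ref{c.fisher} gives
\begin{equation}\label{e.I}
I_x(t)\le\frac Nt\quad\text{for }Kt\le1,\qquad\text{where }N=1040n.
\end{equation}

\subsection{The gradient bound}

As in \cite{BG,BC}, we combine the horizontal and vertical derivatives with weights depending on time. The new point is that the torsion term is kept in divergence form and is estimated by (\ref{e.I}).

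\begin{theorem}\label{t.grad}
For every bounded measurable $f$ and every $t>0$ with $Kt\le1/(150\sqrt n)$,
\begin{equation}\label{e.grad}
t|\nabla P_tf|^2+\frac12t^2(RP_tf)^2\le14\,(P_tf^4)^{1/2}.
\end{equation}
In particular, $|\nabla P_tf|\le4t^{-1/2}(P_tf^4)^{1/4}$.
\end{theorem}

\begin{proof}
By approximation and hypoellipticity we may assume that $f\in C_c^\infty$. Fix $T$ with $KT\le1/(150\sqrt n)$. For $0\le t\le T$, set
\[
u=P_tf,\qquad v=Ru,\qquad F=7u^2+t|\nabla u|^2+\tfrac12t^2v^2.
\]

\emph{Step 1: integrability.} By Lemma \ref{l.reeb}, $R$ extends to a bounded map from $\Dom(L)$ to $L^2$. For $h\in C_c^\infty$, Eq. (\ref{e.comm}) gives
\[
\|\nabla Rh\|^2=-\int Rh\,RLh+2\int\langle\tau\nabla h,\nabla Rh\rangle.
\]
So $R$ maps $\Dom(L^2)$ boundedly into the form domain. Together with (\ref{e.icd}) and Lemma \ref{l.gn}, this shows that $v$, $\partial_tv$, $\nabla v$, $Su$ and $|\nabla u|^2$ are bounded in $L^2$ on $[0,T]$.

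We claim that $v$ is bounded in $L^4$. By (\ref{e.comm}),
\begin{equation}\label{e.v}
\partial_tv=Lv-2\dv(\tau\nabla u).
\end{equation}
Define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''(s)=\min\{s^2,m\}$, and note that $(\Theta'')^2\le12\Theta$. Testing (\ref{e.v}) against $\Theta'(v)$ gives
\[
\frac d{dt}\int\Theta(v)\le K^2\int\Theta''(v)|\nabla u|^2\le K^2\Big(12\int\Theta(v)\Big)^{1/2}\big\||\nabla u|^2\big\|.
\]
This bounds $\int\Theta(v)$ independently of $m$, which proves the claim. Consequently $F$ is bounded in $L^1\cap L^2$, and $\nabla F$ is bounded in $L^1$.

\emph{Step 2: a differential inequality.} From (\ref{e.bochner}) and (\ref{e.v}),
\begin{align*}
(L-\partial_t)u^2&=2|\nabla u|^2,\\
(L-\partial_t)|\nabla u|^2&\ge nv^2-4K|\nabla u|^2-4|\nabla u||\nabla v|,\\
(L-\partial_t)\tfrac12v^2&\ge|\nabla v|^2-2K|\nabla u||\nabla v|+2\dv(v\tau\nabla u).
\end{align*}
Put $\Xi=2t^2v\tau\nabla u$. Since $Kt\le1$ and $n\ge1$,
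\[
(L-\partial_t)F\ge9|\nabla u|^2-6t|\nabla u||\nabla v|+t^2|\nabla v|^2+\dv\Xi\ge\dv\Xi.
\]
Moreover $|\Xi|\le\sqrt2\,K\sqrt t\,F$.

\emph{Step 3: Duhamel's formula.} Let $0\le\psi\in C_c^\infty$ and $\psi_s=P_{t-s}\psi$. For a cutoff function $\phi$, Step 2 gives
\[
\frac d{ds}\int\phi F_s\psi_s\le\int\phi\langle\nabla\psi_s,\Xi_s\rangle+\int\langle\nabla\phi,\psi_s\Xi_s-\psi_s\nabla F_s+F_s\nabla\psi_s\rangle.
\]
By Step 1, the last integral tends to zero uniformly in $s$ as $\|\nabla\phi\|_\infty\to0$. We integrate in $s$ and let $\phi\to1$. Since $\psi$ is arbitrary, for almost every $x$,
\[
F_t(x)\le7P_tf^2(x)+\int_0^t\!\!\int|\nabla_yp_{t-s}(x,y)|\,|\Xi_s(y)|\,d\mu(y)\,ds.
\]
By the Cauchy--Schwarz inequality and (\ref{e.I}),
\[
F_t\le7P_tf^2+\sqrt{2N}K\int_0^t\sqrt{\frac s{t-s}}\,(P_{t-s}F_s^2)^{1/2}\,ds.
\]
Let $\nu_t$ be the probability measure $\frac2{\pi t}\sqrt{s/(t-s)}\,ds$ on $(0,t)$. Our choice of $T$ ensures that $\pi^2NK^2t^2\le\frac12$. Squaring, we obtain
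\[
F_t^2\le98P_tf^4+\frac12\int_0^tP_{t-s}F_s^2\,d\nu_t(s).
\]
Hence $G_t=(F_t^2-196P_tf^4)^+$ satisfies $G_t\le\frac12\int_0^tP_{t-s}G_s\,d\nu_t(s)$. By Step 1, $\sup_{t\le T}\|G_t\|_{L^1}$ is finite, and it is at most half of itself. So $G=0$, which proves (\ref{e.grad}).
\end{proof}

\subsection{Functional Inequalities}

In this subsection, $c_n$ and $C_n$ denote positive constants that depend only on $n$ and may change from line to line.

\begin{theorem}\label{t.doubling}
If $Kr^2\le c_n$, then $V(x,2r)\le C_nV(x,r)$ for every $x\in M$.
\end{theorem}

\begin{proof}
Write $B=B(x,r)$ and $V=V(x,r)$, and set
\[
s=\frac{r^2}{6400N},\qquad t=(32r)^2.
\]
We choose $c_n$ so that Theorem \ref{t.grad} applies at time $t$. Eq. (\ref{e.exit}), applied to a cutoff function between $B(x,r/2)$ and $B$, gives $P_s1_B(x)\ge1-8\sqrt{Ns}/r=\frac9{10}$.

We show that at time $t$ most of the heat still lies in a set of volume $C_nV$. Let $m$ be large. Choose a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$, $\vartheta=m$ on $[2m,\infty)$, $0\le\vartheta'\le1$ and $|\vartheta''|\le1$. Define
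\[
\Phi(p)=p\,\vartheta(-\log(Vp)),\qquad \mathcal H(a)=\int\Phi(p_a(x,y))\,d\mu(y).
\]
We have $\Phi(p)\le mp$ and $\Phi(p)\le p\log^+(1/(Vp))\le1/V$. Using the first bound outside $B$ and the second on $B$, we get $\mathcal H(s)\le\frac m{10}+1$.

Next, $\Phi(p)=mp$ near $0$, $|\Phi''(p)|\le2/p$, and the total mass is conserved. Hence
\[
\mathcal H'(a)=-\int\Phi''(p_a)|\nabla p_a|^2\le2I_x(a)\le\frac{2N}a.
\]
Since $t/s$ depends only on $n$, we can choose $m=m(n)$ so that
\[
\mathcal H(t)\le\frac m{10}+1+2N\log\frac ts\le\frac m4.
\]

Let $A=\{y:p_t(x,y)\ge e^{-2m}/V\}$. Then $\mu(A)\le e^{2m}V$. Outside $A$ we have $\Phi(p_t)=mp_t$, so $P_t1_A(x)\ge\frac34$. By Theorem \ref{t.grad}, $|\nabla P_t1_A|\le1/(8r)$, and thus $P_t1_A\ge\frac12$ on $B(x,2r)$. It follows that
\[
V(x,2r)\le2\int P_t1_A=2\mu(A)\le2e^{2m}V.\qedhere
\]
\end{proof}

\begin{theorem}\label{t.poincare}
If $Kr^2\le c_n$, then for every ball $B$ of radius $r$, every smooth $f$ and $p\in\{1,2\}$,
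\[
\int_B|f-f_B|^p\,d\mu\le C_nr^p\int_B|\nabla f|^p\,d\mu,
\]
where $f_B$ is the mean of $f$ over $B$.
\end{theorem}

\begin{proof}
Step 1 localizes Ledoux's proof of Buser's inequality \cite{Le}. Let $D$ be the doubling constant and $\delta=1/(2D^2)$. We take $c_n$ small enough for Theorems \ref{t.grad} and \ref{t.doubling} to apply at all the scales below. For an open set $E$ with smooth boundary, let $\Per_E$ be the Riemannian area measure on $\partial E$ multiplied by the length of the horizontal part of the unit normal.

\emph{Step 1.} We show that there is $\lambda=\lambda(n)\ge4$ with the following property. If $B=B(y,s)$, and both $B\cap E$ and $B\setminus E$ have measure at least $\delta\mu(B)$, then
\begin{equation}\label{e.balanced}
\mu(B)\le C_ns\Per_E(\lambda B).
\end{equation}

Let $\phi$ be a cutoff function between $\frac\lambda2B$ and $\lambda B$. Put $t=(16s)^2$ and $h=P_t(\phi1_E)$. By Theorem \ref{t.grad}, $|h-h(y)|\le\frac14$ on $B$. So $|1_E-h|\ge\frac14$ either on $B\cap E$ or on $B\setminus E$, and
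\begin{equation}\label{e.low}
\int_B|1_E-h|\ge\frac\delta4\mu(B).
\end{equation}
On the other hand, let $\psi\in C_c^\infty(B)$ with $|\psi|\le1$. By the divergence theorem,
\begin{align*}
\int\psi(1_E-h)&=-\int_0^t\!\!\int_E\phi LP_a\psi\,d\mu\,da\\
&\le\int_0^t\Big(\int\phi|\nabla P_a\psi|\,d\Per_E+\int|\nabla\phi||\nabla P_a\psi|\,d\mu\Big)da.
\end{align*}
We have $|\nabla P_a\psi|\le4a^{-1/2}(P_a1_B)^{1/4}$. The first term therefore contributes at most $8\sqrt t\Per_E(\lambda B)$.

The gradient of $\phi$ is at most $4/(\lambda s)$ and vanishes outside $U=\lambda B\setminus\frac\lambda2B$, and $d(U,B)\ge\lambda s/4$. By H\"older's inequality and the Davies--Gaffney bound,
\[
\int_U(P_a1_B)^{1/4}\le e^{-c\lambda^2}\mu(\lambda B)\qquad(a\le t),
\]
with $c>0$ absolute. So the second term contributes at most $Ce^{-c\lambda^2}D\lambda^{\log_2D}\mu(B)$, with $C$ absolute. This is less than $\delta\mu(B)/8$ for large $\lambda$. Taking the supremum over $\psi$ and comparing with (\ref{e.low}) proves (\ref{e.balanced}).

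\emph{Step 2.} Let $B=B(x,r)$, and suppose that $\mu(E\cap B)\le\mu(B)/2$. For $y\in E\cap B$, the complement of $E$ has relative measure at least $\delta$ in $B(y,2r)$. Let $s_y$ be the smallest radius of the form $2^{1-j}r$, $j\ge0$, with this property. It exists because $E$ is open. The relative measure of $E$ is at least $\frac12$ in $B(y,s_y/2)$, hence at least $\delta$ in $B(y,s_y)$. Thus (\ref{e.balanced}) applies to $B(y,s_y)$.

By Vitali's lemma there are disjoint balls $B(y_i,\lambda s_{y_i})$ whose fivefold dilates cover $E\cap B$. Using doubling and (\ref{e.balanced}),
\[
\mu(E\cap B)\le C_n\sum_iV(y_i,s_{y_i})\le C_nr\Per_E(3\lambda B).
\]

\emph{Step 3.} Let $a_0$ be a median of $f$ on $B$. Apply Step 2 to $\{f>a\}$ for regular values $a>a_0$, and to $\{f<a\}$ for regular values $a<a_0$. Sard's theorem and the coarea formula give
\[
\int_B|f-a_0|\le C_nr\int_{3\lambda B}|\nabla f|.
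\]
In a length space, doubling and this weak inequality at all small scales imply the stated inequalities for $p=1$ and $p=2$. The constants depend only on those already obtained; see \cite[Sections 5 and 9]{HK}.
\end{proof}

\begin{corollary}\label{c.final}
Let $M$ be a complete contact manifold of dimension $2n+1$ satisfying (\ref{e.hyp}).
\begin{enumerate}
\item If $Kr^2\le c_n$, every positive solution of $\partial_tu=Lu$ on $(0,4r^2)\times B(x,2r)$ satisfies
\[
\sup_{(r^2,2r^2)\times B(x,r)}u\le C_n\inf_{(3r^2,4r^2)\times B(x,r)}u.
\]
\item If $Kt\le c_n$, then for all $x,y\in M$,
\[
\frac{c_n\,e^{-C_nd(x,y)^2/t}}{V(x,\sqrt t)}\le p_t(x,y)\le\frac{C_n\,e^{-c_nd(x,y)^2/t}}{V(x,\sqrt t)}.
\]
\item If $M$ is closed and $K(\operatorname{diam}M)^2\le c_n$, then $\pi_1(M)$ is virtually nilpotent.
\end{enumerate}
Moreover, for fixed $n$, $K$ and $d_0$, the closed contact manifolds of diameter at most $d_0$ that satisfy (\ref{e.hyp}) form a precompact family in the Gromov--Hausdorff topology.
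\end{corollary}

\begin{proof}
Doubling and the $L^2$ Poincar\'e inequality up to a radius $r_0$ imply (1) and (2) up to scales comparable to $r_0$, with constants depending only on the constants in these two inequalities \cite{SC,Stu}.

By the generalized Margulis lemma \cite[Corollary 11.17]{BGT}, for each $j$ there is $\epsilon>0$ with the following property. Suppose that every ball of radius $4r$ in a metric space is covered by $j$ balls of radius $r$. Then, in any discrete group of isometries, the elements that move a given point by at most $\epsilon r$ generate a virtually nilpotent group. By Theorem \ref{t.doubling}, this applies to the universal cover of $M$ with $j=j(n)$ whenever $Kr^2$ is small. Since $\pi_1(M)$ is generated by elements of displacement at most $3\operatorname{diam}M$, we obtain (3).

Finally, in a length space, doubling up to the radius $\sqrt{c_n/K}$ bounds the number of $\epsilon$-balls needed to cover $M$ in terms of $n$, $K$, $d_0$ and $\epsilon$. Gromov's criterion gives precompactness.
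\end{proof}

\end{document}
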